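# Newton–Hooke symmetry of the magnetic 2+1-D space-time at finite speed of light

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal has shown that the radial equation of a charged particle in the magnetic BTZ space-time reduces to that of the Fock–Darwin problem in the Newton–Hooke (NH) limit, and has left open the correspondence between symmetry generators. We construct this correspondence. At finite $c$, and for any strength of the magnetic back-reaction, we obtain conserved charges that satisfy the generalized $NH_3$ algebra exactly and converge to its nonrelativistic generators. Generic orbits follow the Fock–Darwin orbits precisely for times $o(c^2)$. We prove that the charges cannot come from Killing tensors of any rank, and that they cannot close with the true energy. We then show that exactly one static, circularly symmetric magnetic background carries the algebra with the true energy. In it, the relativistic particle is canonically equivalent to the Fock–Darwin system without any limit.

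## 1 Introduction

A free particle in $AdS_3$ becomes a planar oscillator of frequency $\omega$ in the Newton–Hooke limit $c\to\infty$, $c^2\Lambda\to-\omega^2$ [3]. Adding a uniform magnetic field $B$ to this oscillator gives the Fock–Darwin problem. Let us put

$$b=\frac{qB}{2m\omega},\qquad \nu=\sqrt{1+b^2},\qquad \lambda_\pm=\nu\mp b. \tag{1}$$

In units $m=\omega=1$, the Fock–Darwin Hamiltonian is

$$H_{FD}=\tfrac12|p|^2+\tfrac12\nu^2|x|^2-bJ,\qquad J=x_1p_2-x_2p_1. \tag{2}$$

Its boosts $K_i$, translations $T_i$ and energy $H_0$ obey the generalized $NH_3$ algebra of Pal and Nandi [2]:

$$\begin{gathered}\{K_i,K_j\}=2b\,\epsilon_{ij},\qquad \{T_i,T_j\}=2b\nu^2\epsilon_{ij},\qquad \{K_i,T_j\}=(1+2b^2)\delta_{ij},\\ \{H_0,K_i\}=-T_i-b\,\epsilon_{ij}K_j,\qquad \{H_0,T_i\}=\nu^2K_i-b\,\epsilon_{ij}T_j.\end{gathered} \tag{3}$$

In the notation of [1], this is the case $\theta=2b$, $\Omega=\nu$, $\beta=-b$.

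Pal [1] proposed the magnetic BTZ solution [4] as the relativistic origin of (3). The evidence was a term-by-term limit of the radial and trajectory equations. Two problems were left open there: to relate the two theories at the level of generators, and to decide whether the space-time has further symmetry generators. We settle both, and we turn the formal limit into a sharp estimate. Since the symmetry turns out to be broken by the true energy at order $c^{-2}$, we also determine the background in which it is unbroken.

The nonrelativistic side is well understood. Gibbons and Pope [5] identified the Fock–Darwin symmetry group with the NH group by passing to a rotating frame. Alvarez, Gomis, Kamimura and Plyushchay [6] obtained the exotic NH algebra, in chiral form, by contracting the $AdS_3$ algebra. Our concern is the realization of these algebras by a relativistic particle in a nonzero field. Killing tensors of a given rank have been excluded in other space-times by computer algebra [7], and long-time behaviour of geodesics was used to constrain them on product spaces in [8]. Our argument treats all ranks at once, and also covers integrals that are rational or algebraic in the momenta.

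Section 2 puts the metric in a convenient form. Section 3 treats the particle dynamics, its limit and its generators. Section 4 finds the background with unbroken symmetry, section 5 applies it to the quantum spectrum, and section 6 concludes.

## 2 The magnetic BTZ metric with a regular axis

For $\Lambda<0$ the solution reads [1, 4]

$$\begin{gathered}ds^2=-(1-\Lambda r^2)c^2dt^2+\frac{r^2dr^2}{(1-\Lambda r^2)h^2}+h^2d\theta^2,\\ h^2=r^2+\chi^2\log(1-\Lambda r^2),\qquad A=-\frac{B}{2\Lambda}\log(1-\Lambda r^2)\,d\theta.\end{gathered} \tag{4}$$

Here $\chi$ is proportional to $B/(c^2\Lambda)$, with a constant fixed by the gravitational coupling. We define

$$\sigma=\log(1-\Lambda r^2),\quad \phi=(1-\Lambda\chi^2)\theta,\quad \omega^2=-c^2\Lambda(1-\Lambda\chi^2),\quad \gamma=\frac{-\Lambda\chi^2}{1-\Lambda\chi^2}. \tag{5}$$

Measuring time in $1/\omega$, length in $c/\omega$ and momentum in $mc$, we get

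$$ds^2=-e^\sigma dt^2+\frac{e^\sigma d\sigma^2}{4f}+f\,d\phi^2,\qquad qA=b\sigma\,d\phi,\qquad f=(1-\gamma)(e^\sigma-1)+\gamma\sigma. \tag{6}$$

We give $\phi$ the period $2\pi$, which removes the conical singularity on the axis. Indeed, with $x=x_1+ix_2=\sqrt\sigma\,e^{i\phi}$ and $\hat f=f/\sigma$, the spatial metric is

$$\hat f\,|dx|^2+\sigma^{-1}\big(e^\sigma/\hat f-\hat f\big)(x\cdot dx)^2.$$

The background is therefore real-analytic on all of $\mathbb R^3$.

The parameter $\gamma$ measures the back-reaction. We allow the closed interval $0\le\gamma\le1$, whose ends describe a test field on $AdS_3$ and the solution with $\Lambda=0$. The limit in [1] has $\gamma=O(c^{-2})$. All our estimates are for fixed $b$ and are uniform in $\gamma$, so $\gamma$ may depend on $c$ in any way.

## 3 Particle dynamics in the magnetic BTZ space-time

The mass-shell condition gives the Hamiltonian for the time $t$:

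$$H^2=e^\sigma+4fp_\sigma^2+\frac{e^\sigma(J-b\sigma)^2}{f}. \tag{7}$$

In the Cartesian variables $z=(x,p)$ this becomes

$$H^2=e^\sigma+\frac{e^\sigma}{\hat f}\big(|p|^2-2bJ+b^2\sigma\big)+\frac{\hat f-e^\sigma/\hat f}{\sigma}(x\cdot p)^2. \tag{8}$$

Thus $H$ is analytic, and $H=1+H_{FD}+O(|z|^4)$. The sets $H\le E$ are compact and shrink to the rest state $z=0$ as $E\to1$.

With $p=p_1+ip_2$, the Fock–Darwin normal modes are

$$a_+^0=\frac{\nu\bar x+i\bar p}{2\sqrt\nu},\qquad a_-^0=\frac{\nu x+ip}{2\sqrt\nu}. \tag{9}$$

They are *canonical*, meaning that $\{a_\pm^0,\bar a_\pm^0\}=-i$ and that the two modes commute. Moreover $H_{FD}=\sum_\pm\lambda_\pm|a_\pm^0|^2$ and $J=|a_+^0|^2-|a_-^0|^2$.

### 3.1 Exact normal modes

We now continue (9) to the relativistic problem. General existence results for analytic normal forms are due to Rüssmann and Vey [9]. We need explicit formulas and uniformity in $\gamma$, so we give a direct construction.

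On an orbit of energy $E$, equation (7) reads

$$4f^2p_\sigma^2=-R(\sigma),\qquad R=e^\sigma(J-b\sigma)^2+f\,(e^\sigma-E^2). \tag{10}$$

At $(E,J)=(1,0)$ we have $R=\nu^2\sigma^2(1+O(\sigma))$. Fix a small circle $C$ about $\sigma=0$, independent of $\gamma$. For $(E,J)$ near $(1,0)$, Rouché's theorem gives exactly two zeros $\sigma_1,\sigma_2$ of $R$ inside $C$. Taking the branch $\sqrt R\approx\nu\sigma$ on $C$, we define

$$N(E,J)=-\frac1{2\pi i}\oint_C\frac{\sqrt R}{f}\,d\sigma. \tag{11}$$

This function is analytic in $(E,J,\gamma)$.

For a noncircular orbit with $J\ne0$, the two zeros are the turning points $0<\sigma_1<\sigma_2$. Collapse $C$ onto the cut between them and onto the pole at $0$, where $\sqrt R=-|J|$. The outcome is

$$N=2I_r+|J|,\qquad I_r=\frac1{2\pi}\oint p_\sigma\,d\sigma.$$

To expand $N$, put $\Delta=E^2-1$, $U=\Delta+2bJ$ and $V=2bJ+\frac12(1-\gamma)\Delta$. Then $R=R_0+R_1+J^2e^\sigma$, where

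$$R_0=\nu^2\sigma^2\Big[1+\Big(1-\frac{\gamma}{2\nu^2}\Big)\sigma+\dots\Big],\qquad R_1=-\sigma(U+V\sigma+\dots).$$

Also $f=\sigma[1+\frac12(1-\gamma)\sigma+\dots]$. On $C$, up to third-order terms in $(\Delta,J)$,

$$\sqrt R=\sqrt{R_0}+\frac{R_1+J^2e^\sigma}{2\sqrt{R_0}}-\frac{R_1^2}{8R_0^{3/2}}.$$

Taking residues, we find to the same order

$$N=\frac U{2\nu}+\frac1{8\nu^3}\Big[\gamma\frac{3+2\nu^2}{4\nu^2}U^2-(1+\gamma)\Delta U-\gamma(1+2\nu^2)J^2\Big]. \tag{12}$$

Since $\partial_EN=1/\nu$ at the rest state, we can solve for $E$. With $E_1=\nu N-bJ$,

$$E=1+E_1+\frac b{2\nu}E_1(\nu J-bN)+\frac\gamma{8\nu^2}\big[(2\nu^2-3)N^2-4\nu bNJ+(2\nu^2+1)J^2\big]+\dots$$

In terms of $I_\pm=\frac12(N\pm J)$ and $I=(I_+,I_-)$, this is

$$E=\mathcal E(I)=1+\lambda_+I_++\lambda_-I_-+\tfrac12I\cdot MI+O(|I|^3), \tag{13}$$

where

$$M=\frac1{2\nu^2}\begin{pmatrix}(\gamma+2\nu b)\lambda_+^2&-2\gamma\\-2\gamma&(\gamma-2\nu b)\lambda_-^2\end{pmatrix},\qquad \det M=-\frac{3\gamma^2+4\nu^2b^2}{4\nu^4}. \tag{14}$$

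The determinant vanishes only for $b=\gamma=0$, that is, for free motion in pure $AdS_3$. This fact drives sections 3.2 and 3.4.

Next, regard $I_\pm$ as analytic functions on phase space. By (12), $I_\pm=|a^0_\pm|^2+O(|z|^4)$. On noncircular orbits with $J\neq0$ they equal $I_r$ and $I_r+|J|$ in some order. These are Liouville–Arnold actions, so their commuting flows are $2\pi$-periodic on a dense set, and hence everywhere near $z=0$.

We thus have an analytic torus action whose linearization rotates the $a_\pm^0$. The anticanonical reflection $\iota:(x,p)\mapsto(\bar x,-\bar p)$ preserves $H$ and $J$, and sends $a^0_\pm$ to $\bar a^0_\pm$. Together with the torus it generates a compact group $G$.

We now use the equivariant Darboux construction [10]. The average $\int_G Dg(0)^{-1}\circ g\;dg$ is tangent to the identity and makes the action of $G$ linear. In the new coordinates the symplectic form agrees with the standard one at the origin. Each element of $G$ multiplies both forms, and the radial primitive of their difference, by the same sign. Moser's vector field built from this primitive is therefore $G$-invariant, and its time-one flow restores the standard form. Both steps are analytic in $(z,\gamma)$, so they work on a neighbourhood uniform in $\gamma\in[0,1]$.

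Composing with (9) gives canonical coordinates $a_\pm$. The functions $I_\pm$ and $|a_\pm|^2$ generate the same flows and vanish at $0$, so they are equal. Since $G$ contains $z\mapsto-z$, the $a_\pm$ are odd in $z$.

It remains to identify their phases. An apocentre with $\phi=0$ is fixed by $\iota$, so $a_\pm$ are real there. This point depends continuously on $I$ in the connected region $I_\pm>0$, so the signs of $a_\pm$ are constant. They are positive, as one sees at $p=0$ and small $x>0$. Finally, a rotation by $\phi$ multiplies $a_\pm$ by $e^{\mp i\phi}$. We have proved the following.

**Result 1.** *There is an $\epsilon>0$, independent of $\gamma$, and an analytic canonical chart $(a_+,a_-)$ from an invariant neighbourhood $\mathcal U$ of the rest state onto the ball $|a_+|^2+|a_-|^2<\epsilon$, such that*

$$a_\pm=a_\pm^0+O(|z|^3),\qquad I_\pm=|a_\pm|^2,\qquad J=I_+-I_-,\qquad H=\mathcal E(I). \tag{15}$$

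*At an apocentre, $a_\pm=\sqrt{I_\pm}\,e^{\mp i\phi}$.*

In particular the motion is exactly $a_\pm(t)=a_\pm(0)e^{-i\Omega_\pm t}$, with

$$\Omega_\pm=\frac{\partial\mathcal E}{\partial I_\pm}=\frac{1\mp\partial_JN}{\partial_EN}=\lambda_\pm+(MI)_\pm+O(|I|^2). \tag{16}$$

### 3.2 Nonrelativistic limit

Let us restore $c$, keeping $m=\omega=1$. The physical phase-space point is $Z=cz$. Hence $\mathcal U$ contains any given bounded set of physical data once $c$ is large.

Let $Z_c(t)$ and $Z_{FD}(t)$ be the relativistic and Fock–Darwin motions with the same initial value $Z_0$. Put $\zeta_\pm=a^0_\pm(Z_0)$ and $\mathcal I=(|\zeta_+|^2,|\zeta_-|^2)$. Conservation of $I$ keeps $Z_c(t)$ bounded. By (15), $c\,a_\pm(z(t))=a_\pm^0(Z_c(t))+O(c^{-2})$ for all $t$, and $I=c^{-2}\mathcal I+O(c^{-4})$. Equation (16) then gives

$$a_\pm^0(Z_c(t))=\zeta_\pm\exp\Big[-i\Big(\lambda_\pm+\frac{(M\mathcal I)_\pm}{c^2}\Big)t\Big]+O\Big(\frac1{c^2}+\frac{|t|}{c^4}\Big). \tag{17}$$

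Suppose $b\ne0$ and $\zeta_+\zeta_-\ne0$. By (14), $|M\mathcal I|$ lies between two positive constants independent of $\gamma$. At $t=\tau c^2$, for any sufficiently small fixed $\tau>0$, one of the two extra phases in (17) stays away from $2\pi\mathbb Z$, while the remainder tends to zero. So the two motions separate at such times.

**Result 2.** *For $Z_0$ in a bounded set and $c$ large, (17) holds uniformly in $t\in\mathbb R$ and $\gamma\in[0,1]$. In particular*

$$|Z_c(t)-Z_{FD}(t)|\le \mathrm{const}\cdot(1+|t|)/c^2.$$

*If $b\neq0$ and $\zeta_+\zeta_-\neq0$, this difference tends to zero uniformly on $0\le t\le t_c$ if and only if $t_c=o(c^2)$.*

Weak back-reaction is not needed for the limit, provided $\omega$ is defined by (5).

### 3.3 The symmetry generators

Let $(t_*,\phi_*)$ be the time and angle of any apocentre passage. They are given by the quadratures

$$t-t_*=\int_{\sigma_2}^\sigma\partial_Ep_\sigma\,d\sigma,\qquad \phi-\phi_*=-\int_{\sigma_2}^\sigma\partial_Jp_\sigma\,d\sigma.$$

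By Result 1, the functions

$$\mathcal A_\pm=a_\pm e^{i\Omega_\pm t}=\sqrt{I_\pm}\;e^{i(\Omega_\pm t_*\mp\phi_*)} \tag{18}$$

are conserved. The first form shows that they are analytic on all of $\mathcal U$, circular orbits included. They are the pull-backs of $a_\pm$ by the backward Hamiltonian flow, so they are canonical at every $t$. We define

$$\begin{gathered}K_1+iK_2=\frac{\lambda_+\bar{\mathcal A}_++\lambda_-\mathcal A_-}{\sqrt\nu},\qquad T_1+iT_2=i\sqrt\nu\,(\lambda_+\bar{\mathcal A}_+-\lambda_-\mathcal A_-),\\ H_0=\lambda_+I_++\lambda_-I_-.\end{gathered} \tag{19}$$

Their brackets are exactly (3), as verified in Appendix A.

The physical charges $cK_i$, $cT_i$, $c^2H_0$ have the same brackets with respect to $Z$. The Fock–Darwin generators are given by (19) with $\mathcal A_\pm$ replaced by $a^0_\pm(Z)e^{i\lambda_\pm t}$. By (15) and (16), $c\mathcal A_\pm$ differs from this by $O((1+|t|)/c^2)$.

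**Result 3.** *The conserved charges (19) realize the generalized $NH_3$ algebra exactly at finite $c$. On bounded sets of physical data they converge to the Fock–Darwin generators, with error $O((1+|t|)/c^2)$. The generator $c^2H_0$ differs from the physical energy $c^2(H-1)$ by $O(c^{-2})$.*

The limit can also be seen as a contraction. Following Holstein and Primakoff [11], put $L_\pm=\sqrt{1+I_\pm}\,\mathcal A_\pm$ and $L_\pm^0=I_\pm+\frac12$. Then

$$\{L_\pm,\bar L_\pm\}=-2iL^0_\pm,\qquad \{L^0_\pm,L_\pm\}=iL_\pm.$$

These conserved charges span $so(2,2)$ even when $B\ne0$. As $c\to\infty$, the brackets of $cL_\pm$, $c^2I_\pm$ and $1$ become those of two oscillators. This realizes a chiral contraction of the type in [6] on the magnetic BTZ phase space.

### 3.4 Nature of the generators

The charges (19) depend on the momenta in a complicated way, and they close with $H_0$ instead of $H$. We now show that neither feature can be avoided. Throughout this subsection $(b,\gamma)\ne(0,0)$.

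Write $a_\pm=\sqrt{I_\pm}e^{-i\vartheta_\pm}$. Any conserved quantity, with arbitrary explicit time dependence, has the form

$$Q(t,z)=Q_0\big(I,\vartheta-t\,\Omega(I)\big).$$

*Algebraic charges.* Let $Q_0$ be continuous on an open subset of $\mathcal U$. We call $Q$ *algebraic* if there is a $d$ with the following property. For each $(t,x)$, some nonzero polynomial $P_{t,x}$ of degree at most $d$ satisfies $P_{t,x}(p,Q(t,x,p))=0$ wherever $Q$ is defined. Polynomial and rational functions of $p$ of bounded degree are examples.

By (14) and analyticity, $\partial\Omega/\partial I$ is invertible on a dense set. Fix $I^*$ in this set with $I^*_\pm>0$. On its torus choose a point $(x^*,p^*)$, with angles $\vartheta^*$, such that $x^*\ne0$ and $p_\sigma\ne0$. There the map $p\mapsto(E,J)$ is a local diffeomorphism, so $D=\partial\Omega/\partial p$ is invertible.

By recurrence we can choose $t_j\to\infty$ with $t_j\Omega(I^*)\to0$ modulo $2\pi$. Then, for $v\in\mathbb R^2$,

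$$Q(t_j,x^*,p^*+v/t_j)\longrightarrow W(v):=Q_0(I^*,\vartheta^*-Dv),$$

wherever $W$ is defined. Normalize the coefficient vectors of the polynomials $P_{t_j,x^*}(p^*+v/t_j,y)$ in $(v,y)$ to unit length. A subsequence converges to a nonzero polynomial $P$ with $P(v,W(v))=0$.

Now $W$ is periodic under the lattice $2\pi D^{-1}\mathbb Z^2$, and a polynomial vanishing on a translate of a full lattice vanishes identically. Hence $P(\,\cdot\,,W(v))\equiv0$ for each $v$. Only finitely many values $y$ satisfy $P(\,\cdot\,,y)\equiv0$, so $W$ is locally constant. By density and continuity, $Q_0$ is locally independent of $\vartheta$ wherever $I_\pm>0$.

*Polynomial charges.* Let $Q$ be polynomial in the unit velocity $u^\mu$, with smooth coefficients, and conserved in some connected open region of space-time. Appendix B shows that $Q$ extends to an analytic conserved quantity on the whole space-time.

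We can write $Q=Q_1+Q_2H$, with $Q_1$ and $Q_2$ polynomial in $p$. Then $(Q-Q_1)^2=Q_2^2H^2$, so $Q$ is algebraic. It is therefore constant on the tori in $\mathcal U$.

Fix an event close to the axis but not on it. There $u_\mu=(-E,p_\sigma,J-b\sigma)$, and (10) reduces $Q$ to $P_1(E,J)+p_\sigma P_2(E,J)$, with $P_1$ and $P_2$ polynomials. The two signs of $p_\sigma$ belong to the same torus, so $P_2=0$. Thus $Q=P_1(E,J)$ on an open set of tori, and by analyticity everywhere.

*Finite-dimensional algebras.* Let $Q$ belong to a finite-dimensional Lie algebra of smooth conserved quantities on $\mathcal U$ that contains $H$. Let $P$ be the characteristic polynomial of $\{\,\cdot\,,H\}$ on this algebra. The Fourier coefficients of $Q_0$ in $\vartheta$ satisfy

$$P\big(i\mathbf k\cdot\Omega(I)\big)\,Q_{\mathbf k}(I)=0,\qquad \mathbf k\in\mathbb Z^2.$$

We conclude as in Poincaré's classical argument on first integrals. For $\mathbf k\ne0$, the analytic function $\mathbf k\cdot\Omega$ has gradient $M\mathbf k\neq0$ at $I=0$. So the first factor is nonzero on a dense set, and $Q_{\mathbf k}=0$.

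**Result 4.** *Let $(b,\gamma)\neq(0,0)$.*

*(a) An algebraic conserved quantity is locally a function of $E$ and $J$ on the noncircular orbits in $\mathcal U$.*

*(b) On any connected open region of the space-time, a conserved quantity that is polynomial in the velocity is a polynomial in $E$ and $J$.*

*(c) A finite-dimensional Lie algebra of smooth conserved quantities on $\mathcal U$ that contains $H$ consists of functions of $E$ and $J$, and is abelian.*

For a neutral particle ($b=0$, $\gamma>0$), part (b) can be made homogeneous using $g(u,u)=-1$. It then says that every Killing tensor of the magnetic BTZ metric, of any rank, is generated by $g$, $\partial_t$ and $\partial_\phi$. The boosts and translations in (3) are therefore not limits of geometric symmetries of (4).

## 4 The space-time with exact generalized $NH_3$ symmetry

Can some other background carry (3) with the true energy? Consider any static, circularly symmetric, purely magnetic background that is smooth on the axis and has there the same $\omega$ and $B$. We impose no field equations. Using $w=-g_{tt}-1$ as radial coordinate, we have

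$$ds^2=-(1+w)dt^2+k\,dw^2+h^2d\phi^2,\qquad qA=\Phi\,d\phi. \tag{20}$$

Here $4wk$, $h^2/w$ and $\Phi/w$ are smooth functions of $w$, with values $1$, $1$ and $b$ at $w=0$.

### 4.1 Uniqueness

As in theorems of Bertrand type [12], we examine circular orbits and their perturbations. We make no assumption that orbits close.

Suppose that smooth $K_i$ and $T_i$ satisfy (3) near the rest state, with $H$ in place of $H_0$. Inverting (19) at $t=0$ gives canonical coordinates $a_\pm$ with $\dot a_\pm=-i\lambda_\pm a_\pm$. These must vanish at the rest state.

Every nearby orbit, and every linear perturbation of it, is then a continuous periodic function of the two angles $(\lambda_+t,\lambda_-t)$. All its frequencies lie in the countable set $\mathbb Z\lambda_++\mathbb Z\lambda_-$. Hence *a frequency that varies continuously along a family of orbits is constant.*

The Lagrangian is

$$\mathcal L=-\sqrt{1+w-h^2\dot\phi^2-k\dot w^2}+\Phi\dot\phi.$$

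A circular orbit with $\dot\phi=\Omega$ satisfies $\partial_w\mathcal L=0$. At $w=0$ this reads $\Omega^2+2b\Omega-1=0$, with simple roots $\lambda_+$ and $-\lambda_-$. The implicit function theorem gives two families of circular orbits, and $\Omega$ must be constant on each.

For these two values of $\Omega$, it follows that $\mathcal L=-1$ for all small $w$. Squaring gives

$$(h^2+\Phi^2)\Omega^2+2\Phi\Omega-w=0.$$

This quadratic has the same roots as $\Omega^2+2b\Omega-1$. Therefore

$$\Phi=bw,\qquad h^2=w(1-b^2w). \tag{21}$$

On the family $\Omega=\lambda_+$, put $S=1+b\lambda_+w$. Then

$$\mathcal L_{\dot\phi}=\frac{\nu w}S,\quad \mathcal L_{w\dot\phi}=\frac\nu{S^2},\quad \mathcal L_{\dot\phi\dot\phi}=\frac{h^2(1+w)}{S^3},\quad \mathcal L_{\dot w\dot w}=\frac kS,\quad \mathcal L_{ww}=0.$$

Radial perturbations at fixed $J$ thus have squared frequency

$$\frac{\mathcal L_{w\dot\phi}^2}{\mathcal L_{\dot\phi\dot\phi}\mathcal L_{\dot w\dot w}}=\frac{\nu^2}{k\,h^2(1+w)}.$$

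This too is constant, and its limit at $w=0$ is $4\nu^2$. So $k=1/(4h^2(1+w))$.

Restoring dimensions, with $w=\omega^2r^2/c^2$ and $\omega_L=qB/2m$, the only candidate is

$$\begin{gathered}ds^2=-\Big(1+\frac{\omega^2r^2}{c^2}\Big)c^2dt^2+\frac{dr^2}{\big(1+\frac{\omega^2r^2}{c^2}\big)\big(1-\frac{\omega_L^2r^2}{c^2}\big)}+r^2\Big(1-\frac{\omega_L^2r^2}{c^2}\Big)d\phi^2,\\ A=\tfrac12Br^2d\phi,\qquad |\omega_L|\,r<c.\end{gathered} \tag{22}$$

### 4.2 Exact equivalence with the Fock–Darwin system

In the background (22), define

$$\sin^2\alpha=\frac{\nu^2w}{1+w},\qquad n=\frac H\nu,\qquad \kappa=\frac{1-bJ}\nu,$$

with $0\le\alpha<\pi/2$. The mass-shell condition becomes

$$n^2=p_\alpha^2+\frac{J^2}{\sin^2\alpha}+\frac{\kappa^2}{\cos^2\alpha}. \tag{23}$$

We work on the invariant region $bJ<1$, where $\kappa>0$. By (23), $n\ge|J|+\kappa$. The functions $I_\pm=\frac12(n-\kappa\pm J)$ are thus nonnegative, and

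$$H=1+\lambda_+I_++\lambda_-I_-,\qquad J=I_+-I_-.$$

We claim that the following are canonical coordinates:

$$a_\pm=\frac{\xi_\pm\,e^{\mp ib\delta/\nu}}{2\sqrt{\kappa+I_\pm}}, \tag{24}$$

where

$$\xi_\pm=e^{\mp i\phi}\Big(n\sin\alpha\pm\frac J{\sin\alpha}+ip_\alpha\cos\alpha\Big),\qquad \eta=n\cos\alpha+\frac\kappa{\cos\alpha}-ip_\alpha\sin\alpha,$$

and $\delta=\arg\eta\in(-\frac\pi2,\frac\pi2)$. Equation (23) gives $|\xi_\pm|^2=(n\pm J)^2-\kappa^2=4I_\pm(\kappa+I_\pm)$, so $|a_\pm|^2=I_\pm$.

These functions are analytic on the axis. To see this, use $\hat x=e^{i\phi}\sin\alpha$ and its conjugate momentum $\hat p$. Then $\xi_-=n\hat x+i(\hat p-(\hat x\cdot\hat p)\hat x)$, and $\xi_+$ is the same expression with $\hat x,\hat p$ conjugated. Also $p_\alpha\sin\alpha=(\hat x\cdot\hat p)\cos\alpha$.

To find their time evolution, introduce along an orbit an angle $\psi$ with $\dot\psi=\nu\kappa/(n\cos^2\alpha)$, and put $\varphi=\phi+b\psi/\nu$. Then $\dot\varphi=\nu J/(n\sin^2\alpha)$. By (23), the point

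$$(Y_1,Y_2)=(e^{i\varphi}\sin\alpha,\;e^{i\psi}\cos\alpha)$$

moves along a great circle of the unit three-sphere at speed $\nu$. Hence $n(Y+i\dot Y/\nu)$ is proportional to $e^{-i\nu t}$ for each of $Y=\bar Y_1,\,Y_1,\,\bar Y_2$. These three quantities are

$$\xi_+e^{-ib\psi/\nu},\qquad \xi_-e^{ib\psi/\nu},\qquad \eta\, e^{-i\psi}.$$

The third gives $\psi=\delta+\nu t+\text{const}$. The first two then give $\dot a_\pm=-i\lambda_\pm a_\pm$.

Let $\vartheta_\pm=-\arg a_\pm$ where $I_\pm>0$. We have $\{\vartheta_\pm,H\}=\lambda_\pm$ and $\{\vartheta_\pm,J\}=\pm1$, so $\{\vartheta_i,I_j\}=\delta_{ij}$. By the Jacobi identity, $\{\vartheta_+,\vartheta_-\}$ is invariant under the flows of $H$ and $J$. It is also odd under $\iota$, which conjugates $a_\pm$. The two flows carry any point to an apocentre with $\phi=0$, which is fixed by $\iota$. Hence $\{\vartheta_+,\vartheta_-\}=0$, and by continuity (24) is canonical on the whole region.

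Finally, (24) maps into the star-shaped domain $b(|a_+|^2-|a_-|^2)<1$. Over a compact subset of this domain, $n$ is bounded above and $\kappa$ is bounded away from zero, so (23) shows that the preimage is compact. The map is therefore a proper local diffeomorphism, and hence a covering. Only the rest state maps to $0$, so it is a diffeomorphism.

**Result 5.** *A background (20) admits the algebra (3) near the rest state, with its true Hamiltonian in place of $H_0$, if and only if it coincides with (22) near the axis. For (22), the map (24) is a canonical diffeomorphism from the whole region $\omega_LJ<mc^2$ onto the region $\omega_LJ<mc^2$ of the Fock–Darwin phase space. It preserves $J$ and sends $H$ to $mc^2+H_{FD}$. The generators are (19) with $\mathcal A_\pm=a_\pm e^{i\lambda_\pm t}$.*

The metric (22) belongs to a family found by Grumiller and Jackiw [13] in the Kaluza–Klein reduction of conformally flat spaces. The splitting of one frequency into two by a rotation is also reminiscent of Katok's examples [14]. Our contribution is the characterization of (22) by the algebra (3), and its equivalence with the Fock–Darwin system.

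For $B=0$, (22) is $AdS_3$. For $B\ne0$ it depends on the ratio $q/m$ of the particle and needs a supporting current. Indeed, its field strength is $B\sqrt{1+w}$, whereas the source-free Maxwell equation requires $B/\sqrt{1+w}$.

## 5 Application: exact Fock–Darwin levels

The equivalence has a quantum counterpart. In the background (22), in dimensionless units, consider the Klein–Gordon equation

$$\Big[\Big(\nabla-\frac{iqA}\hbar\Big)^2-\frac1{\hbar^2}-\frac16\Big(\mathcal R-\frac{q^2}4F_{\mu\nu}F^{\mu\nu}\Big)\Big]\Psi=0, \tag{25}$$

where $\mathcal R$ is the scalar curvature. By the standard Kaluza–Klein formulas, (25) is the conformally coupled massless wave equation for $e^{iy/\hbar}\Psi$ in the four-dimensional metric

$$ds^2+(dy+qA)^2=(1+w)\Big[-dt^2+\frac{d\alpha^2+\sin^2\alpha\,d\varphi^2+\cos^2\alpha\,d\psi^2}{\nu^2}\Big],$$

with $\varphi=\phi+by$ and $\psi=\nu y$. By conformal invariance, $\sqrt{1+w}\,e^{iy/\hbar}\Psi$ is annihilated by $\partial_t^2+\nu^2(1-\Delta_{S^3})$.

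For integers $l$ and $j\ge0$, and real $s>0$, the function

$$e^{il\varphi+is\psi}\sin^{|l|}\!\alpha\,\cos^s\!\alpha\;P_j^{(|l|,s)}(\cos2\alpha)$$

is a local eigenfunction of $1-\Delta_{S^3}$ with eigenvalue $(2j+|l|+s+1)^2$. Here $P_j^{(|l|,s)}$ is a Jacobi polynomial. The required dependence on $y$ fixes $bl+\nu s=1/\hbar$.

So for every $l$ with $\hbar\omega_Ll<mc^2$, equation (25) has modes that are regular on the axis and vanish at the outer edge. Their energies are

$$E_{j,l}=mc^2+\hbar\sqrt{\omega^2+\omega_L^2}\,(2j+|l|+1)-\hbar\omega_Ll. \tag{26}$$

These are the Fock–Darwin levels, zero-point energy included, with no relativistic correction.

## 6 Conclusion

We have obtained the correspondence between generators asked for in [1]. The charges (19) satisfy the generalized $NH_3$ algebra at finite $c$ and tend to the Fock–Darwin generators. They are constructed for actions up to a fixed multiple of $mc^2/\omega$, a region that exhausts phase space in the NH limit. We have not studied their continuation to all energies.

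The nonzero determinant (14) sets the limits of this correspondence. It restricts the Fock–Darwin approximation to times $o(c^2)$, excludes new integrals that are polynomial or algebraic in the momenta, and prevents the algebra from closing with the true energy. Among static, circularly symmetric magnetic backgrounds, that closure occurs only for (22).

## Appendix

### A. The brackets

Put $K=K_1+iK_2$ and $T=T_1+iT_2$. We use

$$\{\mathcal A_\pm,\bar{\mathcal A}_\pm\}=-i,\qquad \{H_0,\mathcal A_\pm\}=i\lambda_\pm\mathcal A_\pm,$$

together with $\lambda_-^2-\lambda_+^2=4\nu b$ and $\lambda_+^2+\lambda_-^2=2(1+2b^2)$. Then (19) gives

$$\{K,\bar K\}=-4ib,\quad \{T,\bar T\}=-4ib\nu^2,\quad \{K,\bar T\}=2(1+2b^2),\quad \{K,T\}=0,$$

$$\{H_0,K\}=-T+ibK,\qquad \{H_0,T\}=\nu^2K+ibT.$$

The real and imaginary parts are (3). Since (19) is linear and invertible in the $\mathcal A_\pm$, the relations (3) conversely imply the oscillator brackets, as used in section 4.1.

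### B. Continuation of polynomial integrals

We adapt the usual prolongation argument for Killing tensors to a charged particle. Using $g(u,u)=-1$, write $Q=S(u)+S'(u)$, where $S$ and $S'$ are symmetric tensors of ranks $d$ and $d-1$.

By the Lorentz force law, the proper-time derivative of $Q$ is a polynomial in $u$. It vanishes on one sheet of the irreducible quadric $g(u,u)=-1$, and hence on both. Its even and odd parts therefore vanish separately.

Make each part homogeneous. In the global coordinates $(t,x_1,x_2)$, the two resulting equations express the symmetrized derivatives $\partial_{(\mu}S_{\dots)}$ and $\partial_{(\mu}S'_{\dots)}$ linearly through $S$ and $S'$. The coefficients are analytic on $\mathbb R^3$.

A Killing tensor of rank $r$ in flat space has components that are polynomials of degree at most $r$ [15]. So, for ranks at most $d$, the symmetrized derivative is injective on homogeneous polynomial fields of degree $d+1$. Differentiating our equations $d$ times therefore determines all derivatives of $S$ and $S'$ of order $d+1$ through lower ones. The vector $\mathcal Y$ of all derivatives up to order $d$ thus obeys

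$$\partial_\mu\mathcal Y=\Gamma_\mu\mathcal Y,$$

with matrices $\Gamma_\mu$ analytic on $\mathbb R^3$.

Integrate this linear system along straight segments from any point of the given region. The result is analytic on $\mathbb R^3$ and agrees with $\mathcal Y$ near that point. Hence $S$ and $S'$ are analytic. By the identity theorem, their extensions agree with them on the whole connected region and satisfy the conservation equations everywhere.
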